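\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\hol}{{\rm Hol}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{fact}[equation]{Fact}
\newtheorem{ques}[equation]{Question}
\newtheorem{exam}[equation]{Example}

\title{Linear and Range Preserving Extensions of Holomorphic Functions Defined on Varieties in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a connected analytic set, with arbitrary singularities, in a domain of holomorphy. We find one domain of holomorphy $G\supseteq V$ to which every holomorphic function on $V$, and every holomorphic map from $V$ to a Riemann surface, extends with no enlargement of its range. On the same domain there is a linear, completely isometric extension operator for bounded functions. This answers a question of Agler, Kosi\'nski and McCarthy. In general no operator is both linear and range preserving.

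We also determine all the hyperbolic manifolds that can replace the disc as the target in the norm preserving extension theorem.
\end{abstract}

\section{Motivation}

A closed submanifold $V$ of a domain of holomorphy is a holomorphic retract of some neighborhood $G$ \cite{dg}. Composition with the retraction solves every extension problem from $V$ to $G$. It is linear, it does not change ranges, and it applies to maps into any target. A singular analytic set is never a retract of a neighborhood, and one would like to know which of these consequences survive.

Agler, Kosi\'nski and McCarthy \cite{akm} discovered that one of them always does: on a suitable neighborhood of a connected analytic set, all bounded functions can be extended without increasing the supremum norm. We show here that much more is true. One can keep linearity, or one can keep the exact range of every function, bounded or not, although in general one cannot keep both. The target can be taken to be a hyperbolic manifold precisely when its Kobayashi metric has bounded geometry.

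\section{Introduction}

Following \cite{akm}, we call $(\Omega,V)$ a \emph{Cartan pair} when $V$ is a closed analytic subset of a (connected) domain of holomorphy $\Omega\subseteq\C^n$. A map from $V$ to a complex manifold, of finite or infinite dimension, is \emph{holomorphic} if it is locally the restriction of a holomorphic map on an open subset of $\C^n$. We write $\hol(V)$ for the holomorphic functions on $V$, $H^\infty(V)$ for the bounded ones, and $H^\infty(V,X)$ for the bounded ones with values in a Banach space $X$. Our starting point is the main result of \cite{akm}.

\begin{thm}\label{thm.akm} (Agler, Kosi\'nski, McCarthy)
Let $(\Omega,V)$ be a Cartan pair with $V$ connected. For some domain of holomorphy $G$ with $V\subseteq G\subseteq\Omega$, each $f\in H^\infty(V)$ has an extension in $H^\infty(G)$ of the same norm.
\end{thm}

A function taking exactly two values shows that connectedness cannot be omitted, here or in Theorems \ref{thm.lin} and \ref{thm.range} below.

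When the domain is prescribed, norm preserving extension is a rigid property. Under mild hypotheses it forces $V$ to be a retract in the bidisc \cite{am} and in the ball \cite{km19}, though not in the symmetrized bidisc \cite{aly} or the tridisc \cite{km26}. Linearity is more rigid still. For the crossed discs
\[
T=(\D\times\{0\})\cup(\{0\}\times\D)
\]
in the domain $\{|z_1|+|z_2|<1\}$, norm preserving extensions exist but cannot be chosen linearly \cite[Section 6]{akm}. That section produces another domain on which they can be, and ends by asking whether Theorem \ref{thm.akm} has a linear version for every $V$.

The closest result we know is in the sequel \cite{akm2}, which extends Theorem \ref{thm.akm} to operator valued functions. Its proof constructs a linear isometric extension operator on the functions that vanish at one chosen point. Such an operator does not settle the question, since the pair just described has one, namely $f\mapsto f(z_1,0)+f(0,z_2)$.

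In each of the following problems, $G$ may depend on $V$ but not on the function or map to be extended.

\medskip\noindent
{\bf Problem 1.} Can the extension in Theorem \ref{thm.akm} be made linear?

\medskip\noindent
{\bf Problem 2.} Can it be made to preserve the range, and not only the norm?

\medskip\noindent
{\bf Problem 3.} Theorem \ref{thm.akm} says that all holomorphic maps $V\to\D$ extend to maps $G\to\D$. Which manifolds can take the place of $\D$?

\section{Results}

\subsection{Problem 1}

The question from \cite{akm} has a positive answer.

\medskip\noindent
{\bf Theorem \ref{thm.lin}.} Let $(\Omega,V)$ be a Cartan pair with $V$ connected. There are a domain of holomorphy $G$, with $V\subseteq G\subseteq\Omega$, and a linear, completely isometric extension operator $E:H^\infty(V)\to H^\infty(G)$. Moreover, $Ef(G)$ lies in every simply connected domain that contains $f(V)$.

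\medskip
The same operator works for functions with values in any Banach space, and preserves the closed convex hull of the range. Simple connectivity cannot be dropped. By Proposition \ref{prop.sharp}, if $\overline V$ is compact and polynomially convex, the same statement for annuli forces $V$ to be smooth.

\subsection{Problem 2}

If we give up linearity, the range can be preserved exactly.

\medskip\noindent
{\bf Theorem \ref{thm.range}.} Let $(\Omega,V)$ be a Cartan pair with $V$ connected. There is a domain of holomorphy $G$, with $V\subseteq G\subseteq\Omega$, such that every holomorphic function $f$ on $V$, and more generally every holomorphic map $f$ from $V$ to any Riemann surface, has a holomorphic extension $F$ to $G$ with
\[
F(G)=f(V).
\]

The conclusions of both theorems pass to smaller domains containing $V$, so one $G$ serves for both. For simply connected $V$ and bounded $f$, Theorem \ref{thm.range} follows from Theorem \ref{thm.akm} by lifting $f$ to the universal cover of its range. In general the lift is multivalued, with monodromy that depends on $f$. We handle all maps simultaneously by assembling them into a single map into a Banach manifold, and then applying the following result.

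\medskip\noindent
{\bf Theorem \ref{thm.banach}.} If $(\Omega,V)$ is a Cartan pair, every holomorphic map from $V$ to a complex Banach manifold extends holomorphically to a neighborhood of $V$.

\subsection{Problem 3}

We solve Problem 3 for hyperbolic targets. Roughly, a manifold has bounded geometry if it is covered by immersed balls of uniform size on which its Kobayashi metric is uniformly comparable to the Euclidean one. See Definition \ref{def.bg}.

\medskip\noindent
{\bf Theorem \ref{thm.char}.} A Kobayashi hyperbolic manifold $Y$ has bounded geometry if and only if, for every Cartan pair $(\Omega,V)$ with $V$ connected, all holomorphic maps $V\to Y$ extend to one domain of holomorphy containing $V$.

\medskip
Thus $Y$ may be any compact hyperbolic manifold, strongly pseudoconvex domain or Teichm\"uller space. It may not be an arbitrary bounded pseudoconvex domain with real analytic boundary (Example \ref{ex.bad}).

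\section{Analytic Sets and Vector Valued Functions}

We use freely the maximum principle on analytic sets, and Montel's theorem that locally bounded subsets of $\hol(V)$ are relatively compact; see \cite[Section 4]{akm}. We also need the following classical facts.

\begin{fact}\label{fact}
Let $(\Omega,V)$ be a Cartan pair.

(a) Every neighborhood of $V$ contains a pseudoconvex open neighborhood of $V$ \cite{siu}. If $V$ is connected, the latter can be taken connected.

(b) $V$ is locally connected, and is a continuous retract of an open neighborhood. Both follow from triangulability \cite{loj}.

(c) There is a proper holomorphic surjection $\pi:\widetilde V\to V$, where $\widetilde V$ is a complex manifold whose components may have different dimensions (Hironaka; see \cite{bm}).
\end{fact}

\begin{thm}\label{thm.bb} (Bishop \cite{bis}, Bungart \cite{bun64})
Let $V$ be an analytic set in a pseudoconvex open set $U\subseteq\C^n$, and let $X$ be a Banach space.

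(a) If $f:V\to X$ satisfies $\ell\circ f\in\hol(V)$ for all $\ell\in X^*$, then $f$ extends to a holomorphic map $U\to X$.

(b) If $g_1,\dots,g_k\in\hol(U)$ generate the ideal sheaf of $V$ at every point of $U$, then each holomorphic map $U\to X$ vanishing on $V$ equals $\sum g_jc_j$ for some holomorphic maps $c_j:U\to X$.
\end{thm}

Both parts come from Cartan's scalar theorems by taking completed tensor products with $X$, the scalar function spaces being nuclear.

\begin{lem}\label{lem.coord}
Let $X$ be a closed subspace of $\ell^\infty(I)$. A locally bounded map $f:V\to X$ with holomorphic coordinates is holomorphic.
\end{lem}
\begin{proof}
By the theorems of Hahn--Banach and Goldstine, each $\ell\in X^*$ is the pointwise limit of a bounded net of finite linear combinations of coordinates. Montel's theorem gives $\ell\circ f\in\hol(V)$, and Theorem \ref{thm.bb}(a) applies.
\end{proof}

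\begin{lem}\label{lem.right}
Let $\mathcal E$ be a holomorphic Banach vector bundle over a pseudoconvex open set $U\subseteq\C^n$, and let $D:U\times X\to\mathcal E$ be a holomorphic bundle map. If each $D(z)$ has a bounded right inverse, then $D$ has a holomorphic right inverse.
\end{lem}
\begin{proof}
If $R_0$ is a right inverse of $D(z_0)$, then in a local trivialization $R_0(D(z)R_0)^{-1}$ is a right inverse near $z_0$. In particular $\ker D$ is a subbundle. Differences of local right inverses form a cocycle in the bundle ${\rm Hom}(\mathcal E,\ker D)$. The cocycle splits, because $H^1$ vanishes for holomorphic Banach vector bundles over Stein manifolds \cite{bun68,lei}.
\end{proof}

\section{Existence of Linear Isometric Extension Operators}

In this section $(\Omega,V)$ is a Cartan pair with $V$ connected, and $a\in V$ is fixed. As in \cite{akm2}, we first extend linearly and then shrink the domain. The new point is to do so on a space larger than $H^\infty(V)$, with a norm that sees how close a function comes to the boundary of its range. Let
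\[
\sigma(x)=\sup\{|g(x)| : g\in\hol(V),\ |g|\le1,\ g(a)=0\},\qquad \rho=(1-\sigma)^{-2}.
\]
The supremum is over a compact family, so $\sigma$ is continuous, and $\sigma<1$ by the maximum principle. Let $\mathcal B$ be the Banach space of $f\in\hol(V)$ with
\[
\|f\|_{\mathcal B}=\sup_V |f|/\rho<\infty .
\]

\begin{lem}\label{lem.koebe}
Let $D\subsetneq\C$ be a simply connected domain and $f:V\to D$ be holomorphic. Then for every $x\in V$,
\[
\|f-f(a)\|_{\mathcal B}\le 16\,\rho(x)\,\dist(f(x),\partial D).
\]
\end{lem}
\begin{proof}
Let $\psi:\D\to D$ be a Riemann map with $\psi(0)=f(a)$. Then $|\psi^{-1}\circ f|\le\sigma$. Koebe's growth, one-quarter and distortion theorems give
\[
|\psi(\zeta)-\psi(0)|\le\frac{|\psi'(0)|}{(1-|\zeta|)^2},\qquad
\dist(\psi(\zeta),\partial D)\ge\frac{1-|\zeta|^2}{4}|\psi'(\zeta)|\ge\frac{(1-|\zeta|)^2}{16}|\psi'(0)|.
\]
Hence $\|f-f(a)\|_{\mathcal B}\le|\psi'(0)|\le16\rho(x)\,\dist(f(x),\partial D)$.
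\end{proof}

\begin{thm}\label{thm.lin}
There are a domain of holomorphy $G$, with $V\subseteq G\subseteq\Omega$, and a linear extension operator $E:H^\infty(V)\to H^\infty(G)$ with the following properties.

(i) $E$ is an isometry, $E1=1$, and $E$ preserves bounded pointwise convergence.

(ii) If $D$ is a simply connected domain containing $f(V)$, then $Ef(G)\subseteq D$.

(iii) For every Banach space $X$ there is a linear extension operator $E_X:H^\infty(V,X)\to H^\infty(G,X)$ with $\ell\circ E_Xf=E(\ell\circ f)$ for all $\ell\in X^*$, and $E_Xf(G)$ lies in the closed convex hull of $f(V)$. In particular, $E$ is a complete isometry.
\end{thm}
\begin{proof}
Let $\delta_x\in\mathcal B^*$ be evaluation at $x$, and let $\mathcal P$ be the closed span of these functionals. Since $\|\delta_x\|\le\rho(x)$, the map $x\mapsto\delta_x$ from $V$ to $\mathcal P$ is holomorphic by Lemma \ref{lem.coord}, with $I$ the unit ball of $\mathcal B$. Extend it to a holomorphic map $z\mapsto\Lambda_z$ from $\Omega$ to $\mathcal P$. Replacing $\Lambda_z$ by $\Lambda_z+(1-\Lambda_z(1))\delta_a$, we may assume that $\Lambda_z(1)=1$. The open set
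\[
\bigcup_{x\in V}\Big\{z\in\Omega : \|\Lambda_z-\delta_x\|<\frac1{16\rho(x)}\Big\}
\]
contains $V$, so it contains a domain of holomorphy $G\supseteq V$. Put $Ef(z)=\Lambda_z(f)$.

To prove (ii), we may assume $D\ne\C$. Given $z\in G$, choose $x$ as in the union above. By Lemma \ref{lem.koebe},
\[
|Ef(z)-f(x)|=|(\Lambda_z-\delta_x)(f-f(a))|<\dist(f(x),\partial D),
\]
so $Ef(z)\in D$. Taking $D$ to be a disc shows that $E$ is an isometry. The last claim in (i) holds because each $\Lambda_z$ is a norm limit of finite linear combinations of evaluations.

Now let $f\in H^\infty(V,X)$. As $\rho\ge1$, we have $\|\ell\circ f\|_{\mathcal B}\le\|\ell\|\,\|f\|_\infty$ for $\ell\in X^*$. Therefore $\|\sum c_jf(x_j)\|\le\|f\|_\infty\|\sum c_j\delta_{x_j}\|$ for all finite sums, and there is a bounded operator $L_f:\mathcal P\to X$ with $L_f\delta_x=f(x)$. Put $E_Xf(z)=L_f\Lambda_z$. This is a holomorphic extension of $f$, it is linear in $f$, and $\ell\circ E_Xf=E(\ell\circ f)$. The claim about convex hulls follows from (ii) for half-planes and the Hahn--Banach theorem. Taking $X$ to be a matrix algebra shows that $E$ is a complete isometry.
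\end{proof}

Property (ii) does not extend to doubly connected domains.

\begin{prop}\label{prop.sharp}
Assume that $\overline V$ is compact and polynomially convex. Suppose that $G$ is open, $V\subseteq G\subseteq\Omega$, and $E:H^\infty(V)\to\hol(G)$ is a linear extension operator such that $Ef(G)$ lies in every open annulus containing $f(V)$. Then $V$ is a manifold.
\end{prop}
\begin{proof}
Fix $z\in G$. The functional $f\mapsto Ef(z)$ sends $1$ to $1$ and does not vanish at any invertible element of $H^\infty(V)$. By the Gleason--Kahane--\.Zelazko theorem \cite[Theorem 10.9]{rud} it is multiplicative, and so has norm one. Let $R:G\to\C^n$ be obtained by applying $E$ to the coordinate functions. For every polynomial $p$ we have $|p(R(z))|=|Ep(z)|\le\sup_V|p|$, so $R(G)\subseteq\overline V$. Since $\overline V\cap\Omega=V$, the map $R$ retracts the open set $R^{-1}(\Omega)$ onto $V$. A holomorphic retract of a manifold is a manifold \cite{car}.
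\end{proof}

For instance, no neighborhood of $T$ admits an extension operator that is both linear and range preserving.

\section{Extension of Maps into Banach Manifolds}

Banach manifolds are assumed Hausdorff, but need not be separable or paracompact. For finite dimensional targets the theorem of this section is well known, and is proved with a Stein neighborhood of the graph; see \cite{siu,for05}. That tool is not available here. We instead glue sprays of maps, a method from Oka theory \cite{ddf}. The use of the implicit function theorem for the gluing is taken from Forstneri\v c \cite{for07}, and the induction over boxes and the passage to a graph go back to Cartan and Oka. The difficulty is that our sprays live on neighborhoods of $V$ whose thickness we do not control.

Until Theorem \ref{thm.banach}, $V$ is a closed analytic subset of $\C^N$, $M$ is a complex Banach manifold, and $f:V\to M$ is holomorphic. We write $B(p,r)$ for an open ball in a normed space.

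\begin{defin}
A \emph{spray} over a compact set $K\subseteq\C^N$ is a holomorphic map $S$ into $M$, defined near $K\times\{0\}$ in $\C^N\times X$ for some Banach space $X$, such that for all $x\in V$ near $K$ we have $S(x,0)=f(x)$ and the derivative in the second variable, $\partial_tS(x,0):X\to T_{f(x)}M$, has a bounded right inverse.
\end{defin}

A \emph{box} $Q$ is a product of $2N$ compact intervals in the real coordinates of $\C^N$. Let $Q_s$ be the open box obtained by lengthening each interval by $s$ at both ends. In the next two lemmas, a box $Q$ is cut into boxes $Q'$ and $Q''$ by a hyperplane on which one real coordinate is constant, and $P=Q'\cap Q''$. After an affine change of coordinates,
\[
Q'=Q\cap\{\re z_1\le0\},\qquad Q''=Q\cap\{\re z_1\ge0\}.
\]
The first lemma is classical.

\begin{lem}\label{lem.split}
For each $s>0$ and each Banach space $X$ there are bounded linear operators $A':H^\infty(P_s,X)\to H^\infty(Q'_s,X)$ and $A'':H^\infty(P_s,X)\to H^\infty(Q''_s,X)$ with $A''h-A'h=h$ on $P_s$.
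\end{lem}
\begin{proof}
Let $\chi$ be a smooth function of $\re z_1$ that is $0$ for $\re z_1\le-s/2$ and $1$ for $\re z_1\ge s/2$. Let $u$ be the Cauchy transform in $z_1$ of $h\,\partial\chi/\partial\bar z_1$, extended by zero. Then $\|u\|_\infty\le C\|h\|_\infty$, and $u$ is holomorphic in the other variables. Put $A'h=u-\chi h$ and $A''h=u+(1-\chi)h$.
\end{proof}

\begin{lem}\label{lem.glue}
Let $L\subseteq Q'\setminus P$ be compact, possibly empty. Let $S'$ be a spray over $L\cup(V\cap Q')$ and $S''$ a spray over $V\cap Q''$. Then for all large $\lambda>0$ there are sprays $S_\lambda$ over $L\cup(V\cap Q)$ such that
\[
S_\lambda(z,0)=S'(z,e_\lambda(z)),\qquad z\in L,
\]
where $e_\lambda\to0$ uniformly on $L$ as $\lambda\to\infty$.
\end{lem}
\begin{proof}
Let $X'$ and $X''$ be the two parameter spaces, and write $t=(t',t'')$ for the points of $X=X'\oplus X''$. If $V\cap P=\emptyset$, the two compact sets are disjoint, and we use $S'(z,t')$ near one and $S''(z,t'')$ near the other. So assume $V\cap P\neq\emptyset$.

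\emph{Step 1: matching derivatives approximately.}
Choose entire functions $g=(g_1,\dots,g_k)$ that vanish on $V$ and generate its ideal sheaf on $Q_1$. The pseudoconvex sets $U_s=\{z\in P_s:|g(z)|<s\}$ form a neighborhood basis of $V\cap P$. Fix $s<1/3$ so small that $\re z_1\le-2s$ on $L$, both $S'(\cdot,0)$ and $S''(\cdot,0)$ are defined on $U_{3s}$ and equal $f$ on $V\cap P_{3s}$, and
\[
D'(z)=\partial_tS'(z,0),\qquad D''(z)=\partial_tS''(z,0)
\]
are right invertible for $z\in U_{3s}$. Lemma \ref{lem.right}, applied to the pullbacks of $TM$, gives holomorphic right inverses $R'$ and $R''$ on $U_{3s}$. Let $A',A''$ be as in Lemma \ref{lem.split}, and let $\kappa\ge1$ bound their norms.

On $V\cap P_{3s}$ define holomorphic operator valued functions
\[
a=R''D',\qquad b=R'D'',\qquad p=R''D''.
\]
They satisfy $pa=a$ and $ab=p$ there. Extend all three to $P_{3s}$ by Theorem \ref{thm.bb}(a). By Runge's theorem we can approximate $a$ and $b$ on $\overline{P_s}$ by operator valued polynomials $\tilde a$ and $\tilde b$ so well that
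\[
\theta(z)t=\big(0,\ p(a-\tilde a)t'+a(\tilde b-b)t''\big)
\]
satisfies $\|\theta(z)\|\le1/(3\kappa)$ on $P_s$. Put
\[
T'(z,t)=S'(z,t'+\tilde b(z)t''),\qquad T''(z,t)=S''(z,\tilde a(z)t'+t'').
\]
These are sprays over the same sets as $S'$ and $S''$.

\emph{Step 2: a transition map.}
For $v\in T_{S''(z,0)}M$ consider
\[
(z,t,v)\mapsto\big(z,\ t,\ T''(z,t+(0,R''(z)v))\big).
\]
This map is injective on the compact set $\{(x,0,0):x\in V\cap\overline{P_{2s}}\}$, and it is locally biholomorphic at each point of that set because $D''R''=1$. So it is biholomorphic on a neighborhood of the set. Apply its inverse to $(z,t,T'(z,t))$ to obtain $v(z,t)$, and let $\gamma(z,t)=(0,R''(z)v(z,t))$. For some $\eps>0$ the map $\gamma$ is holomorphic and bounded on $W\times B(0,\eps)$, where $W=\{z\in P_{2s}:|g(z)|<\eps\}$, and
\begin{equation}\label{eq.trans}
T'(z,t)=T''(z,t+\gamma(z,t)).
\end{equation}
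For $x\in V\cap P_{2s}$ we have $\gamma(x,0)=0$. Differentiating \eqref{eq.trans} gives $\partial_tv=\partial_tT'-\partial_tT''$ at $(x,0)$, and so
\[
\partial_t\gamma(x,0)t=\big(0,\ (a-p\tilde a)t'+(a\tilde b-p)t''\big)=\theta(x)t .
\]

\emph{Step 3: making $g$ an independent variable.}
Let $H$ be the Banach space of bounded holomorphic maps from $B(0,\eps)\subseteq X$ to $X$, and $H_2$ the closed subspace of maps that vanish at $0$ together with their first derivative. The map $z\mapsto\gamma(z,\cdot)-\theta(z)$ is holomorphic from $W$ to $H$, and takes $V\cap P_{2s}$ into $H_2$. Extend its restriction to $V\cap P_{2s}$ to a holomorphic map $q:P_{2s}\to H_2$. By Theorem \ref{thm.bb}(b),
\[
\gamma(z,\cdot)-\theta(z)-q(z)=\sum g_j(z)c_j(z)
\]
with $c_j:W\to H$ holomorphic. The graph of $g$ over $W$ is a closed submanifold of $P_{2s}\times\{w\in\C^k:|w|<\eps\}$. So there are holomorphic $H$-valued maps $C_j$ on this product with $C_j(z,g(z))=c_j(z)$. Define
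\[
\Gamma(z,w,t)=\theta(z)t+q(z)(t)+\sum w_jC_j(z,w)(t).
\]
This is holomorphic and bounded for $z\in P_s$, $|w|<\eps/2$, $\|t\|<\eps$. It satisfies $\Gamma(z,g(z),t)=\gamma(z,t)$, and for \emph{every} $z\in P_s$,
\[
\Gamma(z,0,0)=0,\qquad\partial_t\Gamma(z,0,0)=\theta(z).
\]

\emph{Step 4: splitting.}
For $(w,t,h)$ near $0$ in $H^\infty(P_s,\C^k)\times X\times H^\infty(P_s,X)$ consider the equation
\begin{equation}\label{eq.fix}
h(\zeta)=\Gamma\big(\zeta,w(\zeta),t+A'h(\zeta)\big),\qquad\zeta\in P_s.
\end{equation}
The right side is a bounded holomorphic function of $(w,t,h)$ with values in $H^\infty(P_s,X)$. At the origin it vanishes, its derivative in $t$ is $\theta$, and its derivative in $h$ is $\theta A'$, which has norm at most $1/3$. The implicit function theorem gives a holomorphic solution $h(w,t)$ near $(0,0)$ with
\begin{equation}\label{eq.der}
h(0,0)=0,\qquad\|\partial_th(0,0)\|=\|(1-\theta A')^{-1}\theta\|\le\frac1{2\kappa}.
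\end{equation}

\emph{Step 5: gluing.}
For $z\in\C^N$ define $w_z\in H^\infty(P_s,\C^k)$ by
\[
w_z(\zeta)=e^{\lambda(z_1-\zeta_1)}g(z).
\]
The map $z\mapsto w_z$ is holomorphic and vanishes on $V$. Moreover $w_z(z)=g(z)$ for $z\in P_s$, and $\|w_z\|\le e^{-\lambda s}|g(z)|$ for $z\in L$. Write $h_{z,t}=h(w_z,t)$. For large $\lambda$ the maps
\[
T'\big(z,t+(A'h_{z,t})(z)\big)\qquad\text{and}\qquad T''\big(z,t+(A''h_{z,t})(z)\big)
\]
are holomorphic near $(L\cup(V\cap Q'))\times\{0\}$ and $(V\cap Q'')\times\{0\}$, respectively. These two compact sets meet in $(V\cap P)\times\{0\}$. Near that intersection, putting $\zeta=z$ in \eqref{eq.fix} gives
\[
\gamma\big(z,t+(A'h_{z,t})(z)\big)=h_{z,t}(z)=(A''h_{z,t})(z)-(A'h_{z,t})(z).
\]
By \eqref{eq.trans} the two maps agree there, so they define a single map $S_\lambda$ near the union.

For $x\in V$ we have $w_x=0$. So \eqref{eq.der} shows that $S_\lambda(x,0)=f(x)$, and that $\partial_tS_\lambda(x,0)$ is $\partial_tT'(x,0)$ or $\partial_tT''(x,0)$ composed with an operator within distance $1/2$ of the identity. Hence $S_\lambda$ is a spray. The last assertion holds because $w_z\to0$ uniformly on $L$, while $h(w,t)$, $A'$ and $\tilde b$ do not depend on $\lambda$.
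\end{proof}

\begin{thm}\label{thm.banach}
Let $(\Omega,V)$ be a Cartan pair and $M$ a complex Banach manifold. Every holomorphic map $f:V\to M$ extends holomorphically to a neighborhood of $V$.
\end{thm}
\begin{proof}
Embedding $\Omega$ properly in some $\C^N$, we may assume that $V$ is closed in $\C^N$.

There is a spray over each point $x\in V$, namely $\chi^{-1}(\tilde f(z)+t)$, where $\chi$ is a chart at $f(x)$ and $\tilde f$ is a local extension of $\chi\circ f$. It follows that there is a spray over $V\cap Q$ for every box $Q$. Indeed, if $Q$ had none, then by Lemma \ref{lem.glue} one of its two halves would have none. Repeated bisection would give boxes without sprays that shrink to a point, which is impossible.

Choose boxes $Q^1\subseteq Q^2\subseteq\cdots$ whose interiors exhaust $\C^N$, each obtained from the preceding one by moving one face outward. We construct increasing finite families $\mathcal U_j$ of open balls, and sprays $S_j$ over $L_j\cup(V\cap Q^j)$, where $L_j$ is the union of the closures of the balls in $\mathcal U_j$. We require that $L_j$ lie in the interior of $Q^j$, and that $\mathcal U_j$ cover the points of $V\cap Q^j$ at distance at least $1$ from $\partial Q^j$. Write $F_j=S_j(\cdot,0)$. When a ball $U$ first appears, at stage $j$, we fix a chart $\chi_U$ of $M$ whose domain contains $F_j(\overline U)$. We also fix $\eps_U>0$ such that the closed $\eps_U$-neighborhood of $\chi_UF_j(\overline U)$ lies in the range of $\chi_U$.

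Start with any spray $S_1$ over $V\cap Q^1$ and a family $\mathcal U_1$ of sufficiently small balls. Given $S_j$, apply Lemma \ref{lem.glue} with $Q=Q^{j+1}$, $Q'=Q^j$ and $L=L_j$. Taking $\lambda$ large, we get a spray $S_{j+1}$ over $L_j\cup(V\cap Q^{j+1})$ such that for each $U\in\mathcal U_j$ the set $F_{j+1}(\overline U)$ lies in the domain of $\chi_U$ and
\[
\|\chi_UF_{j+1}-\chi_UF_j\|<2^{-j}\eps_U\quad\text{on }\overline U.
\]
Then form $\mathcal U_{j+1}$ by adding finitely many sufficiently small balls centered on $V$.

On each ball $U$ the maps $\chi_UF_j$ converge uniformly to a holomorphic map into the range of $\chi_U$. So $F=\lim F_j$ is holomorphic on the union of all the balls. This union contains $V$, and $F|V=f$.
\end{proof}

\section{Existence of Range Preserving Extensions}

Let $Y$ be a second countable complex manifold of dimension $m$, and let $\B$ be the unit ball of $\C^m$. The Kobayashi--Royden length of $v\in T_yY$ is
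\[
k_Y(v)=\inf\{\eta>0:\ \psi(0)=y\text{ and }\eta\psi'(0)=v\text{ for some holomorphic }\psi:\D\to Y\}.
\]
It is upper semicontinuous, is not increased by holomorphic maps, and is preserved by covering maps. If $Y$ is Kobayashi hyperbolic, $k_Y$ is locally bounded below by a Hermitian metric \cite{roy}.

\begin{defin}\label{def.bg}
Let $0<c\le1$. A \emph{$c$-chart centered at $y$} is a holomorphic map $\phi:\B\to Y$ with $\phi(0)=y$ and
\[
k_Y(\phi'(z)v)\ge c|v|,\qquad z\in\B,\ v\in\C^m.
\]
We say that $Y$ has \emph{bounded geometry}, with constant $c$, if every point is the center of a $c$-chart.
\end{defin}

This is the analogue for $k_Y$ of the quasi-bounded geometry of Cheng and Yau; see \cite{wy}. A $c$-chart is locally biholomorphic, but need not be injective. A \emph{lift} of a map $h$ through $\phi$ is a continuous map $\tilde h$ with $\phi\circ\tilde h=h$. Lifts of holomorphic maps are holomorphic, and two lifts on a connected space coincide if they agree at one point. Put $\delta=c/8$.

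\begin{lem}\label{lem.lift}
Let $\phi$ be a $c$-chart and $|p|\le1/2$. Let $h$ be a holomorphic map from a Euclidean ball $B(w,R)\subseteq\C^d$ to $Y$, with $h(w)=\phi(p)$. Then $h$ has a lift $\tilde h:B(w,\delta R)\to B(p,1/4)$ with $\tilde h(w)=p$.
\end{lem}
\begin{proof}
The image under $h$ of a radius of $B(w,\delta R)$ has $k_Y$-length at most $\tanh^{-1}\delta<c/4$. A lift of an initial part of this path, starting at $p$, therefore has Euclidean length less than $1/4$. So it has a limit in $\B$ and can be continued. Thus all radii lift, and by the monodromy theorem their lifts form a continuous map.
\end{proof}

Now let $(\Omega,V)$ be a Cartan pair. Let $f_i:V\to Y_i$, $i\in I$, be any family of holomorphic maps into $m$-dimensional manifolds of bounded geometry with constant $c$. Let $X=\ell^\infty(I,\C^m)$. For each $x\in V$ and $i\in I$, fix a $c$-chart $\phi_{x,i}$ centered at $f_i(x)$.

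\begin{lem}\label{lem.liftV}
Each $x\in V$ has an open neighborhood $W_x$ in $V$ that carries a holomorphic map $g_x=(g_{x,i}):W_x\to X$ with $\|g_x\|\le1/4$ and $\phi_{x,i}\circ g_{x,i}=f_i$ for all $i$.
\end{lem}
\begin{proof}
Let $\pi$ be as in Fact \ref{fact}(c), and let $Z=\pi^{-1}(x)$. By Lemmas \ref{lem.lift} and \ref{lem.coord}, each $p\in Z$ has an open neighborhood $N_p$ with a holomorphic map $g^p:N_p\to X$ such that $g^p(p)=0$, $\|g^p\|\le1/4$, and $g^p_i$ lifts $f_i\circ\pi$ through $\phi_{x,i}$. Shrink $N_p$ so that $N_p\cap Z$ is connected. Then $g^p=0$ on $N_p\cap Z$. Choose finitely many points $p$, and compact sets $C_p\subseteq N_p$ whose interiors cover $Z$.

For two such points $p,q$ consider the analytic set
\[
\{(u,v)\in N_p\times N_q:\pi(u)=\pi(v)\}.
\]
By uniqueness of lifts, the subset where $g^p(u)\ne g^q(v)$ is a union of components, and so is closed by local connectedness. Its intersection with $C_p\times C_q$ is compact, and the image of this intersection in $V$ does not contain $x$. Obtain $W_x$ by removing from $V$ these finitely many images and the closed set $\pi(\widetilde V\setminus\bigcup C_p^\circ)$.

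The formula $g_x(\pi(u))=g^p(u)$, $u\in C_p$, now defines a map on $W_x$. It is continuous because $\pi$ is a closed surjection. Its coordinates are lifts of the $f_i$, so it is holomorphic by Lemma \ref{lem.coord}.
\end{proof}

Banach manifolds of bounded maps into a fixed manifold are studied by Lempert in \cite{lem}. Our charts need not be injective on balls of any uniform size, so we build a manifold only along the graph of $(f_i)$.

\begin{thm}\label{thm.bg}
Let $(\Omega,V)$ be a Cartan pair, and fix $m$ and $c$. There is an open set $G$, with $V\subseteq G\subseteq\Omega$, such that every holomorphic map from $V$ to any $m$-dimensional manifold $Y$ of bounded geometry with constant $c$ extends to a holomorphic map $G\to Y$.
\end{thm}
\begin{proof}
Up to isomorphism of the targets, all such maps form a set. Take this set as the family $(f_i)$ above.

For $s,t\in\B$ let $d_{x,i}(s,t)$ be the infimum of the $k_{Y_i}$-lengths of $\phi_{x,i}\circ\alpha$, over piecewise smooth paths $\alpha$ from $s$ to $t$ in $\B$. It lies between $c|s-t|$ and the Kobayashi distance of $\B$. Hence $d_x(s,t)=\sup_id_{x,i}(s_i,t_i)$ is a continuous metric on the open unit ball of $X$. For $u\in W_x$ let
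\[
D_x(u)=\{t:\ d_x(t,g_x(u))<c\delta/4\}\subseteq B(g_x(u),\delta/4).
\]

Let $u\in W_x\cap W_y$. By Lemma \ref{lem.lift} with $R=1/2$, the map $\phi_{x,i}$ has a lift through $\phi_{y,i}$ on $B(g_{x,i}(u),\delta/2)$ that takes $g_{x,i}(u)$ to $g_{y,i}(u)$. These lifts are bounded by $1/2$, so acting coordinatewise they define a holomorphic map
\[
\tau^u_{yx}:B(g_x(u),\delta/2)\to X.
\]
A path starting at $g_{x,i}(u)$ whose image in $Y_i$ has length less than $c\delta/4$ stays in the domain of the $i$-th lift, which carries it to a path with the same image in $Y_i$. Therefore $\tau^u_{yx}$ maps $D_x(u)$ into $D_y(u)$. Uniqueness of lifts along such paths gives, for $u\in W_x\cap W_y\cap W_w$,
\begin{equation}\label{eq.cocycle}
\tau^u_{wy}\circ\tau^u_{yx}=\tau^u_{wx}\quad\text{and}\quad\tau^u_{xx}={\rm id}\qquad\text{on }D_x(u).
\end{equation}
In particular, $\tau^u_{yx}$ maps $D_x(u)$ bijectively onto $D_y(u)$.

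These maps are locally independent of $u$. Indeed, let $N$ be a connected neighborhood of $u$ in $W_x\cap W_y$ on which $\|g_x-g_x(u)\|<\delta/4$. Uniqueness of lifts gives first $\tau^u_{yx}\circ g_x=g_y$ on $N$, and then $\tau^{u'}_{yx}=\tau^u_{yx}$ on $B(g_x(u'),\delta/4)$ for each $u'\in N$.

Let $r:U\to V$ be a continuous retraction of an open set $U\subseteq\Omega$. The sets
\[
M_x=\{(z,t):\ z\in r^{-1}(W_x),\ t\in D_x(r(z))\}
\]
are open in $\C^n\times X$. Glue $M_x$ to $M_y$ over $r^{-1}(W_x\cap W_y)$ by
\[
(z,t)\mapsto\big(z,\tau^{r(z)}_{yx}(t)\big).
\]
The gluing maps are holomorphic by the previous paragraph, and are compatible by \eqref{eq.cocycle}. The resulting space $M$ is Hausdorff, because it projects continuously to $U$ and any two points over the same $z$ lie in one $M_x$. So $M$ is a Banach manifold.

The local formulas $p_i(z,t)=\phi_{x,i}(t_i)$ and $f(u)=(u,g_x(u))$ define holomorphic maps $p_i:M\to Y_i$ and $f:V\to M$ with $p_i\circ f=f_i$. By Theorem \ref{thm.banach}, $f$ has a holomorphic extension $F$ to an open set $G$. Then $p_i\circ F$ extends $f_i$ for every $i$.
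\end{proof}

\begin{thm}\label{thm.range}
Let $(\Omega,V)$ be a Cartan pair with $V$ connected. There is a domain of holomorphy $G$, with $V\subseteq G\subseteq\Omega$, such that every holomorphic map $f$ from $V$ to any Riemann surface has a holomorphic extension $F$ to $G$ with $F(G)=f(V)$.
\end{thm}
\begin{proof}
By Fact \ref{fact}, we can choose a domain of holomorphy $G\supseteq V$ that lies in the set given by Theorem \ref{thm.bg} for $m=c=1$, and that admits a continuous retraction $r:G\to V$.

We may assume that $f$ is not constant. Then $Y=f(V)$ is open. To see this, let $y\in Y$. As $V$ is connected, $f$ fails to be locally constant at some $x\in f^{-1}(y)$. With $\pi$ as in Fact \ref{fact}(c), properness implies that $f\circ\pi$ fails to be locally constant at some point of $\pi^{-1}(x)$. By the open mapping theorem, $y$ is interior to $Y$.

So $Y$ is a connected Riemann surface, and we must extend $f$ as a map into $Y$. If $Y$ is covered by $\D$, its covering maps are $1$-charts, and Theorem \ref{thm.bg} gives the extension. Otherwise $Y$ is the sphere, $\C$, $\C\setminus\{0\}$ or a torus, and is therefore homogeneous under a complex Lie group. For such targets, a holomorphic map on an analytic subset of a Stein manifold extends holomorphically whenever it extends continuously \cite[Theorem 1.1]{fp}. Here $f\circ r$ is a continuous extension.
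\end{proof}

\section{Problem 3 for Hyperbolic Targets}

Say that $Y$ has the \emph{uniform extension property} if, for every Cartan pair $(\Omega,V)$ with $V$ connected, there is a domain of holomorphy $G$ with $V\subseteq G\subseteq\Omega$ such that each holomorphic map $V\to Y$ extends to a holomorphic map $G\to Y$.

In the next two lemmas $Y$ is a Kobayashi hyperbolic manifold of dimension $m$ with this property. We recover bounded geometry by testing the property on three analytic sets. The first is a union of crossed discs.

\begin{lem}\label{lem.center}
There is $c_1\in(0,1]$ such that for each $y\in Y$ some holomorphic $\phi:\B\to Y$ satisfies $\phi(0)=y$ and $k_Y(\phi'(0)v)\ge c_1|v|$ for all $v$.
\end{lem}
\begin{proof}
The set $J$ of vectors $\psi'(0)$, where $\psi:\D\to Y$ is holomorphic and $\psi(0)=y$, is a bounded neighborhood of $0$ in $T_yY$. Choose $v_j=\psi_j'(0)\in J$, $1\le j\le m$, so that $|\det(v_1,\dots,v_m)|$ is at least half its supremum over $J^m$. By Cramer's rule, $\sum a_jv_j\in J$ implies $\max|a_j|\le2$. Hence $k_Y(\sum a_jv_j)\ge|a|/(2\sqrt m)$ for all $a\in\C^m$.

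Let $V_1$ be the union of the coordinate discs in $\D^m$. The map equal to $\psi_j$ on the $j$-th disc is holomorphic on $V_1$, since in coordinates centered at $y$ it is the restriction of $\sum\psi_j(z_j)$. It has an extension $F$ to a domain containing $\eps_1\B$, where $\eps_1$ does not depend on $y$. Take $\phi(z)=F(\eps_1z)$ and $c_1=\eps_1/(2\sqrt m)$.
\end{proof}

We must show that this lower bound persists near the origin. As $Y$ need not carry any nonconstant bounded functions, Cauchy estimates are not available. The next lemma obtains a substitute from a tangency and a cusp.

\begin{lem}\label{lem.cauchy}
There is $\eps\in(0,1)$ such that every holomorphic map $h=h(x,u)$ from $\D^2$ to $Y$ satisfies
\[
\eps\,k_Y(\partial_xh(0,u))\le\max\{k_Y(\partial_xh(0,0)),\,|u|\},\qquad|u|<\eps.
\]
\end{lem}
\begin{proof}
Note that $k_Y(\partial_xh(0,0))\le1$. Let $k_Y(\partial_xh(0,0))<\eta<2$, and choose a holomorphic $\psi:\D\to Y$ with $\psi(0)=h(0,0)$ and $\eta\psi'(0)=\partial_xh(0,0)$. In $(\frac13\D)^4$, with coordinates $(s,x,u,w)$, let
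\[
V_2=\{u=w=0\}\cup\{s=0,\ w=x^2\}.
\]
Define a map on $V_2$ to be $\psi(s+\eta x)$ on the first piece and $h(x,u)$ on the second. The pieces meet only at the origin. Near that point, in a chart of $Y$, the map is the restriction of the holomorphic expression
\[
\psi(s+\eta x)+h(x,u)-h(x,0)+w\,\frac{h(x,0)-\psi(\eta x)}{x^2}.
\]
So the map is holomorphic on $V_2$. It has an extension $F$ to a domain containing $(3\rho\D)^4$, where $\rho>0$ is independent of $h$, $\eta$ and $\psi$. On $(\rho\D)^3$ put
\[
\Theta(s,x,u)=F(s-\eta x,x,u,x^2).
\]
Then $\Theta(\eta x,x,u)=h(x,u)$ for small $x$, and
\begin{equation}\label{eq.flat}
\partial_x\Theta(s,0,0)=-\eta\psi'(s)+\eta\psi'(s)=0.
\end{equation}

Next let $\nu(s,x,u)=(s,u,xu,x^2,x^3)$. This is an injective proper map from $(\rho\D)^3$ to $\rho\D\times\rho\D\times\C\times\rho^2\D\times\C$, so it is a homeomorphism onto an analytic set $V_3$. We claim that $\Theta\circ\nu^{-1}$ is holomorphic on $V_3$. Off the line $x=u=0$ this holds because $\nu$ is an immersion. Near a point of that line, use a chart of $Y$ to write
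\[
\Theta=A(s,u,x^2)+xB(s,u,x^2).
\]
By \eqref{eq.flat}, $B(s,0,0)=0$. So $\Theta=A+xuB_1+x^3B_2$, where $A,B_1,B_2$ are holomorphic functions of $(s,u,x^2)$. This proves the claim.

Hence $\Theta\circ\nu^{-1}$ has an extension $\Xi$ to a domain containing $(\eps\D)^5$, where $0<\eps\le\rho^2$ is again independent of $h$, $\eta$ and $\psi$. For $|u|<\eps$ and small $x$ we have
\[
h(x,u)=\Xi(\eta x,u,xu,x^2,x^3).
\]
Thus $\partial_xh(0,u)$ is the derivative at $0$ of $x\mapsto\Xi(\eta x,u,xu,0,0)$, which is defined for $|x|<\eps/\max\{\eta,|u|\}$. So $\eps\,k_Y(\partial_xh(0,u))\le\max\{\eta,|u|\}$. Now let $\eta$ decrease to $k_Y(\partial_xh(0,0))$.
\end{proof}

\begin{thm}\label{thm.char}
A Kobayashi hyperbolic manifold has the uniform extension property if and only if it has bounded geometry.
\end{thm}
\begin{proof}
Bounded geometry is sufficient by Theorem \ref{thm.bg} and Fact \ref{fact}(a). For the converse, fix $y\in Y$, and take $\phi$, $c_1$ and $\eps$ from Lemmas \ref{lem.center} and \ref{lem.cauchy}. Let $0<|p|<c_1\eps/9$ and $|v|=1$. Apply Lemma \ref{lem.cauchy} to
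\[
h(x,u)=\phi\Big(p+\frac{xv}3-\frac{up}{3|p|}\Big)
\]
at $u=3|p|$. We obtain
\[
\frac{c_1\eps}3\le\max\Big\{\frac{k_Y(\phi'(p)v)}3,\ 3|p|\Big\}.
\]
Since $3|p|<c_1\eps/3$, this gives $k_Y(\phi'(p)v)\ge c_1\eps$. The same bound holds at $p=0$. Therefore $z\mapsto\phi(c_1\eps z/9)$ is a $c$-chart centered at $y$, with $c=(c_1\eps)^2/9$ independent of $y$.
\end{proof}

\begin{exam}
A compact hyperbolic manifold has bounded geometry, as one sees from a finite atlas. So does a uniformly squeezing domain $Y$. This means that, for some $c>0$ and every $y\in Y$, there is an injective holomorphic map $\iota:Y\to\B$ with $\iota(y)=0$ and $c\B\subseteq\iota(Y)$; then $z\mapsto\iota^{-1}(cz)$ is a $c$-chart. Bounded homogeneous domains, finite dimensional Teichm\"uller spaces \cite{yeu} and bounded strongly pseudoconvex domains \cite{dgz} are uniformly squeezing. All of these, and all manifolds covered by them, have the uniform extension property.
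\end{exam}

\begin{exam}\label{ex.bad}
Forn\ae ss and Rong \cite{fr} showed that uniform squeezing can fail at a boundary point of finite type. Uniform extension can fail there too. The domain
\[
Y=\{z\in\C^3:\ |z_1|^6+|z_2|^6+|z_1z_2|^2+|z_3|^2<1\}
\]
is bounded and pseudoconvex, with real analytic boundary. For $0<t<1$, the map $\lambda\mapsto(t\lambda_1,t\lambda_2,\sqrt{1-t^6})$ sends the crossed discs $T$ into $Y$. Suppose it has an extension $F$ with values in $Y$ whose domain contains $(2\eps\D)^2$. The Schwarz--Pick lemma gives
\[
|F_1F_2|^2\le1-|F_3|^2\le3t^6\qquad\text{on }(\eps\D)^2.
\]
The coefficient of $\lambda_1\lambda_2$ in $F_1F_2$ is $t^2$, so Cauchy's estimate gives $\eps^2\le\sqrt3\,t$. Hence no neighborhood of $T$ works for all $t$.
\end{exam}

Theorem \ref{thm.char} does not cover targets that are not hyperbolic. By Theorem \ref{thm.range}, every Riemann surface has the uniform extension property, including those on which $k_Y$ vanishes.

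\begin{ques}
Which non-hyperbolic manifolds of dimension at least two have the uniform extension property?
\end{ques}

\end{document}
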